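\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Sp}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathbf I}
\newcommand{\Z}{\mathbf Z}
\newcommand{\FF}{\mathbf F_2}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\ot}{\otimes}
\newcommand{\pp}{\mathbin{\Box}}
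\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{Operads in symmetric spectra under the Schwede--Shipley axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all colored symmetric operads in symmetric spectra are admissible, and that weak equivalences of operads induce Quillen equivalences, under the two axioms that Schwede and Shipley use for associative monoids: the monoid axiom and the flatness of cofibrant objects. This holds over any pointed combinatorial symmetric monoidal model category, provided that the object being inverted is a suspension. No left properness, h-monoidality, tractability, or compactness is assumed. For arbitrary stabilizations we add a gluing condition, and the resulting hypotheses are still strictly weaker than those of Pavlov and Scholbach.

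We also prove a converse, and we show by examples that neither flatness nor the gluing condition can be omitted. In particular, the monoid axiom need not pass from a model category to its symmetric spectra. Finally, we prove a right properness theorem, which applies to homotopical algebraic contexts in the sense of To\"en and Vezzosi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A product on a cohomology theory becomes far more useful once it is lifted to an action of an operad on the representing spectrum. Symmetric spectra allow one to do this in great generality. The input is a symmetric monoidal model category $\C$ and a commutative monoid $R$ in symmetric sequences in~$\C$, such as $R_n=S^n$ or $R_n=(\mathbf P^1)^{\wedge n}$, and an \emph{$R$-spectrum} is an $R$-module. Two facts are needed before one can work with algebras in $R$-spectra. Operads should be \emph{admissible}, meaning that their algebras inherit a model structure. They should also satisfy \emph{rectification}, meaning that a weak equivalence of operads induces a Quillen equivalence.

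Pavlov and Scholbach \cite[Theorems 4.1, 4.6]{PS19} proved both facts for all colored operads when $\C$ is \emph{nice}, that is, pretty small, tractable, h-monoidal, and flat in a strong sense. For associative monoids, Schwede and Shipley \cite{SS00} need much less. Let us call a combinatorial symmetric monoidal model category a \emph{Schwede--Shipley category} if it satisfies the monoid axiom and tensoring with any cofibrant object preserves weak equivalences. Our main theorem says that in stable homotopy theory these two axioms suffice for every operad.

\begin{theorem}\label{intro-main}
(See Theorems \ref{existence}, \ref{admissibility} and \ref{rectification}.)
Let $\C$ be a Schwede--Shipley category and $R$ a commutative monoid in symmetric sequences in~$\C$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $\C$ is pointed and $R_1$ is weakly equivalent to a suspension;
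\item $\C$ is h-monoidal and its weak equivalences are closed under coproducts.
\end{enumerate}
Then the stable positive model structure on $R$-spectra exists. It is left proper, symmetric monoidal, and satisfies the monoid axiom. Every colored symmetric operad in $R$-spectra is admissible, and every weak equivalence of such operads induces a Quillen equivalence.
\end{theorem}

Nice categories satisfy~(b), so this contains the two theorems just quoted. Condition~(a) covers $S^1$-spectra and motivic $\mathbf P^1$-spectra, and it holds for every $R$ if $\C$ is stable. In case~(a) we do not even assume that $\C$ is left proper, so the usual existence theorems for Bousfield localizations do not apply. A natural Schwede--Shipley category that is not nice is given by complexes of derived $p$-complete abelian groups (Example~\ref{complete}).

For stable $\C$ the theorem has a converse. Write $E$ for the monoid that has the monoidal unit in each level.

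\begin{theorem}\label{intro-converse}
(See Theorem \ref{converse} and Corollary \ref{iff}.)
A stable combinatorial symmetric monoidal model category is a Schwede--Shipley category if and only if the conclusion of Theorem~\ref{intro-main} holds for $R=E$. If its weak equivalences are closed under transfinite composition, then admissibility and rectification alone imply the two axioms.
\end{theorem}

The next result shows that the hypotheses cannot simply be dropped. Its second part concerns a question left open by Hovey \cite[Introduction]{Hov01}, namely whether symmetric spectra in a general model category satisfy the monoid axiom.

\begin{theorem}\label{intro-examples}
(See Propositions \ref{graphs} and \ref{hovey}.)
\begin{enumerate}[\rm(1)]
\item There is a Schwede--Shipley category, satisfying neither {\rm(a)} nor {\rm(b)}, over which the stable positive model structure on $E$-spectra does not exist.
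\item There is a stable category $\C$ that satisfies the monoid axiom and all niceness conditions except flatness, and a cofibrant $K\in\C$, such that symmetric $K$-spectra violate the monoid axiom and contain an inadmissible two-colored operad.
\end{enumerate}
\end{theorem}

Right properness was left open in both \cite{Hov01} and \cite{PS19}. In \cite[Theorem~5.3]{PS19}, spectra are shown to form a homotopical algebraic context in the sense of \cite{TV08} only up to the properness requirements.

\begin{theorem}\label{intro-proper}
(See Theorem \ref{rightproper} and Corollary \ref{hag}.)
In case {\rm(a)}, suppose that $\C$ is right proper, or that $R_1$ receives a weak equivalence from a strict suspension. Then the stable positive model structure is proper, and so are the categories of modules and of (nonunital) commutative algebras over any commutative ring spectrum.
\end{theorem}

After the preliminaries in \S\ref{sec-prelim}, we construct the stable model structure in \S\ref{sec-stable}. The difficulty is that operadic constructions force us to form colimits of spectra that are not cofibrant. H-monoidality and compactness serve to make such colimits homotopically meaningful. Our main observation is that in case~(a) this is automatic after stabilization. Fix an arbitrary diagram $X$ of spectra and regard the weighted colimit $w\ot_JX$ as a functor of a cofibrant weight~$w$. The monoid axiom makes this functor homotopy invariant, and flatness makes it commute with suspension. A reduced functor to a stable $\infty$-category that commutes with suspension is exact, so $w\ot_JX$ always has the correct stable homotopy type (Lemma~\ref{weights}). This controls the pushouts, transfinite compositions, and orbit spectra that occur in \S\ref{sec-algebras}. The application to derived algebraic geometry is in \S\ref{sec-dag}, and \S\ref{sec-necessity} contains the converse and the examples.

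The closest earlier work is \cite{PS19}, together with \cite{PS18a,PS18b}. It extends results on the positive model structure, which is due to J.~Smith, by Mandell, May, Schwede, and Shipley \cite{MMSS}, Elmendorf and Mandell \cite{EM06}, Harper \cite{Har09}, Hornbostel \cite{Hor13}, and Gorchinskiy and Guletski\u\i\ \cite{GG18}. We use Smith's idea that positivity makes symmetric groups act freely, and the standard filtration of pushouts of algebras. White \cite[Theorem~8.9]{Whi22} proves the monoid axiom for monoidal localizations under h-monoidality, flatness, tractability, and a finiteness condition. Without left properness, the general localization theorem of Batanin and White \cite{BW24} yields a semi-model structure.

Another line of work replaces $\C$ by a better model. Nikolaus and Sagave \cite{NS17} and Bay\i nd\i r and Chorny \cite{BC23} construct models in which all operads are admissible, and Arakawa \cite{Ara26} removes the simplicial hypothesis from the latter result. These theorems change the underlying category, whereas ours concern spectra in the given one.

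We do not claim that (b) is the weakest possible condition for unstable~$R$. Nor do we revisit the results of \cite{PS19} on strong admissibility, change of base, quasicategorical algebras, or noncombinatorial categories.

\section{Preliminaries on spectra}\label{sec-prelim}

\subsection{Model-categorical preliminaries}

Symmetric monoidal model categories are closed and satisfy the pushout product axiom. The pushout product is denoted by~$\pp$. The \emph{weak saturation} of a class of maps is its closure under pushouts, transfinite compositions, and retracts.

Let $\G$ be the weak saturation of the maps $Y\ot k$, where $Y\in\C$ is arbitrary and $k$ is an acyclic cofibration. Let $\HH$ be the weak saturation of the maps $\emptyset\to Y$ and $Y\ot i$, where $Y$ is arbitrary and $i$ is a cofibration. Both classes are closed under tensoring with objects. Checking on generators shows that
\begin{equation}\label{HG}
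h\pp k\in\G\quad\text{for every $h\in\HH$ and every acyclic cofibration $k$.}
\end{equation}

\begin{definition}
A combinatorial symmetric monoidal model category $\C$ is a \emph{Schwede--Shipley category} if $\G$ consists of weak equivalences (the \emph{monoid axiom}) and $K\ot-$ preserves weak equivalences for every cofibrant $K$ (\emph{flatness}).
\end{definition}

Until the end of \S\ref{sec-dag}, $\C$ is such a category. Fix a cofibrant replacement $u\to1$ of the unit. The map $u\ot X\to X$ is a weak equivalence for every~$X$: choose a cofibrant replacement $X'\to X$ and apply flatness to $u$ and to~$X'$. This is Muro's very strong unit axiom \cite{Mur15}.

Fix also a cylinder $u\sqcup u\to Z\to u$, with end inclusions $i_0,i_1$. If $\C$ is pointed, fix a cofibration $u\to D$ with $D$ weakly contractible, and put $S=D/u$. We call $S\ot L$ the \emph{strict suspension} of a cofibrant object~$L$.

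Following Batanin and Berger \cite[\S1]{BB17}, a map is an \emph{h-cofibration} if cobase change along any of its pushouts preserves weak equivalences. We call $\C$ \emph{h-monoidal} if $Y\ot i$ is an h-cofibration for every $Y$ and every cofibration~$i$. (The acyclic part of their definition follows from the monoid axiom.) In that case $\C$ is left proper, and pushouts along h-cofibrations are homotopy pushouts.

\begin{lemma}\label{coproducts}
If $\C$ is pointed, its weak equivalences are closed under coproducts.
\end{lemma}

\begin{proof}
Coproducts of acyclic cofibrations are acyclic, so we may assume that the given weak equivalences $f_\alpha$ have fibrant sources and targets. Then $f=\prod f_\alpha$ is a weak equivalence. Since $\C$ is pointed, $\coprod_\alpha f_\alpha$ is a retract of $\coprod_\alpha f$. This map is weakly equivalent to $u\ot\coprod_\alpha f=(\coprod_\alpha u)\ot f$, which is a weak equivalence by flatness.
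\end{proof}

For a combinatorial model category $\N$, we write $\N_\infty$ for its localization at the weak equivalences. This presentable $\infty$-category is also the localization of the cofibrant objects, and its colimits are computed by homotopy colimits \cite[\S1.3.4]{HA}. We use two standard facts. A functor that preserves pushouts and coproducts preserves all small colimits. If a set of right adjoints between presentable $\infty$-categories is jointly conservative, then the images of their left adjoints generate under colimits. We also need the following criterion.

\begin{proposition}[{\cite[Proposition 1.4.2.13]{HA}}]\label{excisive}
Let $\Phi$ be a functor from a pointed $\infty$-category with finite colimits to a stable $\infty$-category, with $\Phi(0)\simeq0$. If the canonical map $\Phi(w)\to\Omega\Phi(\Sigma w)$ is an equivalence for every~$w$, then $\Phi$ preserves pushouts.
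\end{proposition}

\begin{remark}
A nice category in the sense of \cite[Definition 2.3.1]{PS19} satisfies the monoid axiom, its cofibrant objects are flat, and its weak equivalences are closed under filtered colimits \cite{PS18b}. They are closed under finite coproducts because $\emptyset\to u\ot Y$ is an h-cofibration for every~$Y$. Hence a nice category is a Schwede--Shipley category satisfying~(b).
\end{remark}

\begin{example}\label{complete}
Let $\C$ consist of unbounded complexes of derived $p$-complete abelian groups, with the projective model structure. Colimits and tensor products are formed by applying $L_0=\mathrm{Ext}(\Z/p^\infty,-)$ termwise; see \cite[Appendix~A]{HS99}. The monoid axiom holds because the cell complexes in question only add contractible summands.

If $P$ is cofibrant and $X$ is acyclic, then $P\ot_\Z X$ is acyclic, since $P$ is torsion-free. The functor $L_1=\mathrm{Hom}(\Z/p^\infty,-)$ vanishes on sums of complete groups, and therefore on the terms of $P\ot_\Z X$. So $L_0(P\ot_\Z X)$ is acyclic. Thus $\C$ is a stable Schwede--Shipley category.

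It is not nice. The colimit, along multiplication by~$p$, of the quasi-isomorphisms $[\Z_p\xrightarrow{p^n}\Z_p]\to\Z/p^n$ is $\Z_p[1]\to0$.
\end{example}

\subsection{The category of $R$-spectra}\label{sec-spectra}

A symmetric sequence is a functor from finite sets and bijections to~$\C$. For a $\Sigma_t$-object $X$, let $G_tX$ be the sequence concentrated in level~$t$. Let $R$ be a commutative monoid for the convolution product, and let $\M=\Mod_R$. We write $\ot$ both for the tensor product over $R$ and for the levelwise action of~$\C$. Colimits in $\M$ are computed levelwise. Evaluation at level $n$ has the left adjoint $F_nK=R\ot G_n(\Sigma_n\cdot K)$.

As in \cite[Definition 2.3.3]{PS19}, we allow a choice of cofibrations. For each $t\ge0$, fix a combinatorial model structure on $\Sigma_t$-objects whose weak equivalences are those of $\C$ and whose cofibrations lie between the projective and the injective ones. We require that inducing a pushout product of cofibrations from $\Sigma_t\times\Sigma_{t'}$ to $\Sigma_{t+t'}$ gives a cofibration. The projective and the injective structures are examples.

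The \emph{cofibrations} of $\M$ are generated by the maps $R\ot G_th$, where $h$ is a generating cofibration of $\Sigma_t$-objects. The \emph{positive cofibrations} are generated by those with $t\ge1$. For maps $c_k=R\ot G_{t_k}h_k$, a spectrum~$Y$, and a finite set~$T$, we have
\begin{equation}\label{formula}
\bigl(Y\ot(c_1\pp\cdots\pp c_n)\bigr)(T)=\coprod_{T=T_0\sqcup\cdots\sqcup T_n}Y(T_0)\ot\bigl(h_1(T_1)\pp\cdots\pp h_n(T_n)\bigr),
\end{equation}
where the coproduct runs over decompositions with $|T_k|=t_k$ for $k\ge1$.

Take $n=1$. If $h_1$ is an acyclic cofibration, this map lies in~$\G$. By the monoid axiom, the model structures on $\Sigma_t$-objects therefore transfer to a \emph{level model structure} on~$\M$, as in \cite[Theorem~4.1]{SS00}. It is combinatorial and symmetric monoidal, and it satisfies the unit axiom because $F_0u\ot X=u\ot X$. Using only the levels $t\ge1$ gives the \emph{positive level model structure}~$\M^+$. Unless we say otherwise, model-categorical terms for spectra refer to the level structure.

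\begin{definition}
A map of spectra is \emph{cellular} if each of its levels lies in~$\HH$.
\end{definition}

Cellular maps form a weakly saturated class. By \eqref{formula}, $Y\ot c$ is cellular for every spectrum $Y$ and every cofibration~$c$. It lies levelwise in $\G$ if $c$ is acyclic.

\section{The stable model structure on $R$-spectra}\label{sec-stable}

\subsection{Definitions}

Let $\xi_n\colon F_n(\mathrm QR_n)\to R$ be adjoint to a cofibrant replacement $\mathrm QR_n\to R_n$. A spectrum $W$ is \emph{local} if $\RHom(\xi_n,W)$ is a level equivalence for all $n\ge0$. The local spectra form an accessible localization $\Sp$ of~$\M_\infty$. It is generated by the derived tensor products of the $\xi_n$ with a set of generators. Let
$$\gamma\colon\M\longrightarrow\M_\infty\longrightarrow\Sp$$
be the resulting functor.

\begin{definition}
A map is a \emph{stable equivalence} if $\gamma$ inverts it. The \emph{stable model structure} $\M^{\rm s}$ and the \emph{stable positive model structure} $\M^{\rm s,+}$ have these weak equivalences. Their cofibrations are the cofibrations and the positive cofibrations, respectively.
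\end{definition}

For nice $\C$ these are the model structures of \cite[Theorem~3.2.1, Proposition~3.3.1]{PS19}. Local spectra are closed under $\RHom(K,-)$, so stable equivalences are closed under derived tensor products. The argument for the next lemma is due to Gorchinskiy and Guletski\u\i\ \cite{GG18}.

\begin{lemma}\label{positive}
A map $f$ that is a weak equivalence in all positive levels is a stable equivalence.
\end{lemma}

\begin{proof}
Put $\Theta=\RHom(F_1\mathrm QR_1,-)$. Then $(\Theta X)_m\simeq\RHom(\mathrm QR_1,X_{m+1})$, so $\Theta f$ is an equivalence in~$\M_\infty$. The map $\xi_1$ induces a transformation $X\to\Theta X$ that is invertible for local~$X$. The localization map thus factors naturally as $X\to\Theta X\to\Theta\gamma X\simeq\gamma X$. Hence $\gamma f$ is a retract of~$\gamma\Theta f$.
\end{proof}

\emph{From now until the end of \S\ref{sec-dag}, we assume {\rm(a)} or {\rm(b)} of Theorem~\ref{intro-main}.} In both cases weak equivalences of $\C$ are closed under coproducts, by Lemma~\ref{coproducts} or by assumption. Comparing with cofibrant replacements, we see that $\M\to\M_\infty$ and $\gamma$ preserve all coproducts.

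In case~(a), choose a cofibrant $L$ with $R_1\simeq S\ot L$. The map $\xi_1$ shows that derived tensoring with $F_1L$ is inverse to the suspension of~$\Sp$. So $\Sp$ is stable in this case.

\subsection{Colimits of noncofibrant spectra}

Let $J$ be a small category. A \emph{weight} is an object of $\N=\Fun(J^{\rm op},\C)$, which carries the projective model structure. For $X\colon J\to\M$, we write $w\ot_JX$ for the coend. The following lemma is the key point of the paper.

\begin{lemma}\label{weights}
If $w$ is a cofibrant weight and $X'\to X$ is an objectwise level equivalence of arbitrary diagrams, then $w\ot_JX'\to w\ot_JX$ is a stable equivalence. In case {\rm(b)} it is a level equivalence.
\end{lemma}

\begin{proof}
Fix $X$ and put $\Phi(w)=w\ot_JX$. This functor sends a generating acyclic cofibration $J(-,j)\cdot k$ to $k\ot X_j$. It therefore sends all acyclic cofibrations to maps that lie levelwise in~$\G$. By Ken Brown's lemma, its restriction to cofibrant weights induces a functor $\overline\Phi\colon\N_\infty\to\M_\infty$, which preserves coproducts. We claim that the composite $\N_\infty\to\Sp$ preserves pushouts, and that in case (b) so does~$\overline\Phi$.

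In case (a), let $\sigma$ be the pushout square in $\C$ with corners $u$, $D$, $0$, $S$. For cofibrant~$w$, the square $\sigma\ot w$ is a homotopy pushout exhibiting the suspension of $u\ot w\simeq w$. We have $\Phi(\sigma\ot w)=\sigma\ot\Phi(w)$. By flatness this square is level equivalent to $\sigma\ot U'$, where $U'$ is a cofibrant replacement of $\Phi(w)$. The latter square is a homotopy pushout in~$\M$. Its image in the stable $\infty$-category $\Sp$ is thus a pullback, and Proposition~\ref{excisive} proves the claim.

In case (b), it suffices to treat pushouts along codiagonals, because $\overline\Phi$ preserves coproducts. Such a pushout is represented by a span $v\gets w\ot(u\sqcup u)\to w\ot Z$ with $v$ and $w$ cofibrant. Its image is
$$V\longleftarrow U\ot(u\sqcup u)\longrightarrow U\ot Z,\qquad U=\Phi(w),\quad V=\Phi(v).$$
Choose acyclic fibrations $U'\to U$ and $V'\to V$ with cofibrant sources, and lift the left map to $U'\ot(u\sqcup u)\to V'$. The pushout of the new span is a homotopy pushout in~$\M$. The two spans are level equivalent by flatness, and their right maps are levelwise h-cofibrations. So their pushouts are level equivalent, which proves the claim.

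The map in the statement is now a transformation between two colimit-preserving functors on~$\N_\infty$. At $w=J(-,j)\cdot K$, with $K$ cofibrant, it is $K\ot X'_j\to K\ot X_j$, which is a level equivalence by flatness. These weights generate $\N_\infty$ under colimits.
\end{proof}

Let $\underline u$ be the constant weight with value~$u$, and choose a cofibrant replacement $e\to\underline u$. If $X'$ is a projectively cofibrant diagram, then $e\ot_JX'\to u\ot\colim X'\to\colim X'$ are level equivalences. Applying Lemma~\ref{weights} to a projectively cofibrant replacement of~$X$, we obtain a natural identification
\begin{equation}\label{comparison}
\bigl(\gamma(e\ot_JX)\to\gamma(u\ot\colim X)\bigr)\ \simeq\ \bigl(\colim\gamma X\to\gamma\colim X\bigr)
\end{equation}
for \emph{every} diagram~$X$. It remains to compare $e\ot_JX$ with the strict colimit. This is done levelwise, by the method familiar from Hurewicz cofibrations.

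\begin{proposition}\label{colimits}
The functor $\gamma$ has the following properties.
\begin{enumerate}[\rm(1)]
\item It preserves pushouts along cellular maps.
\item It preserves colimits of continuous well-ordered chains of cellular maps.
\item Let $G$ be a finite group and $f\colon X\to X'$ a $G$-map of spectra. Suppose that each level of $f$ lies in the weak saturation of the $G$-maps $G\cdot h$ with $h\in\HH$. Then $f_G\colon X_G\to X'_G$ is cellular, and the square from the map of homotopy orbits $(\gamma f)_{hG}$ to $\gamma(f_G)$ is a pushout.
\end{enumerate}
In case {\rm(b)} the same holds for the functor $\M\to\M_\infty$.
\end{proposition}

\begin{proof}
(1) Consider a span $X\gets U\xrightarrow fV$ with $f$ cellular. We may take $e=(u\to Z\gets u)$. The weighted colimit is then the double mapping cylinder
$$P_1=(u\ot X)\sqcup_{u\ot U}(Z\ot U)\sqcup_{u\ot U}(u\ot V).$$
Put $P_0=u\ot(X\sqcup_UV)$ and $P=(u\ot X)\sqcup_{u\ot U}(Z\ot V)$, where the latter is glued along $i_0\ot f$. The map $P_1\to P$ is a pushout of $i_1\pp f$, and $P_0\to P$ is a pushout of $i_0\ot V$. Both are level equivalences by \eqref{HG} and the monoid axiom. The projection $Z\to u$ induces a retraction $P\to P_0$. So the comparison map $P_1\to P\to P_0$ is a level equivalence, and \eqref{comparison} applies.

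For (2) and (3) we first prove a general statement. Let $f\colon X\to X'$ be a map of $J$-diagrams in $\C$ that lies in the weak saturation of the maps $J(j,-)\cdot h$ with $h\in\HH$. For a weight $v$ over~$\underline u$, put
$$\Psi(v)=(u\ot\colim X)\sqcup_{v\ot_JX}(v\ot_JX').$$
We claim that
\begin{equation}\label{psi}
\Psi(e)\to\Psi(\underline u)=u\ot\colim X'\quad\text{is a weak equivalence.}
\end{equation}
If $k$ is an objectwise acyclic cofibration of weights over~$\underline u$, then $\Psi(k)$ is a pushout of $k\pp_Jf$. This map lies in $\G$ by \eqref{HG}, since $k\pp_J(J(j,-)\cdot h)=k(j)\pp h$. Factor $e\sqcup\underline u\to\underline u$ as a cofibration followed by a weak equivalence $e'\to\underline u$. Both $e\to e'$ and $\underline u\to e'$ are objectwise acyclic cofibrations, and the second is a section of $e'\to\underline u$. Now \eqref{psi} follows by two-out-of-three.

(2) Let $J$ be an ordinal and $X$ the given chain. The map $\emptyset\to X$ is a transfinite composite of pushouts of the maps $J(0,-)\cdot(\emptyset\to X_0)$ and $J(\alpha+1,-)\cdot(X_\alpha\to X_{\alpha+1})$. So \eqref{psi} applies in each level. It says that $e\ot_JX\to u\ot\colim X$ is a level equivalence, and we conclude by \eqref{comparison}.

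(3) Let $J$ be the group~$G$. Checking on the maps $G\cdot h$ shows that $f_G$ and $e\ot_Gf$ are cellular. By \eqref{psi}, the square from $e\ot_Gf$ to $u\ot f_G$ is level equivalent to a pushout along $e\ot_Gf$. Apply (1) and \eqref{comparison}.
\end{proof}

In particular, cellular stable equivalences are closed under pushouts and transfinite compositions.

\subsection{Existence and monoidal properties}

For maps $y\colon Y\to Y'$ and $c$, we write $[y,c]$ for the commutative square from $Y\ot c$ to $Y'\ot c$.

\begin{proposition}\label{flat}
Let $c\colon A\to B$ be a cofibration of spectra.
\begin{enumerate}[\rm(1)]
\item If $c$ is a stable equivalence, so is $Y\ot c$ for every spectrum~$Y$.
\item If $y\colon Y\to Y'$ is a stable equivalence, then $\gamma[y,c]$ is a pushout square.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with cofibrant objects. The functor $K\mapsto\gamma(Y\ot K)$ on cofibrant spectra inverts level acyclic cofibrations. It preserves coproducts, and it preserves pushouts along cofibrations by Proposition~\ref{colimits}(1). So it induces a colimit-preserving functor $\M_\infty\to\Sp$.

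Let $q\colon\mathrm QY\to Y$ be a cofibrant replacement. For cofibrant $K_0\in\C$, each level of $q\ot F_nK_0$ is a coproduct of maps $q_m\ot K_0$, hence a weak equivalence. The spectra $F_nK_0$ generate $\M_\infty$ under colimits. Therefore $q\ot K$ is a stable equivalence for all cofibrant~$K$. In other words,
\begin{equation}\label{derived}
\text{$Y\ot K$ computes the stable derived tensor product whenever $K$ is cofibrant.}
\end{equation}

Now choose a cofibration $c'\colon A'\to B'$ between cofibrant spectra and a level equivalence $c'\to c$ of arrows. We claim that $\gamma$ sends the square from $Y\ot c'$ to $Y\ot c$ to a pushout.

In case (a) it suffices to compare cofibers, since $\Sp$ is stable. By Proposition~\ref{colimits}(1), they are $Y\ot(B'/A')$ and $Y\ot(B/A)$. The case $Y=R$ shows that $B'/A'\to B/A$ is a stable equivalence. Its source and target are cofibrant, so \eqref{derived} proves the claim.

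In case (b), the level version of Proposition~\ref{colimits}(1) shows that $A\sqcup_{A'}B'\to B$ is a level equivalence. It is a map between cofibrant objects under~$A$. By Ken Brown's lemma it remains a level equivalence after tensoring with~$Y$. The claim now follows from Proposition~\ref{colimits}(1).

If $c$ is a stable equivalence, so is $Y\ot c'$ by \eqref{derived}. The claim then gives~(1). For (2), note that $\gamma[y,c']$ is a pushout, because $y\ot A'$ and $y\ot B'$ are stable equivalences. By the claim for~$Y'$, the square from $\gamma(Y\ot c')$ to $\gamma(Y'\ot c)$ is a pushout. The claim for $Y$ and the pasting law finish the proof.
\end{proof}

\begin{theorem}\label{existence}
The model structures $\M^{\rm s}$ and $\M^{\rm s,+}$ exist. They are combinatorial, left proper, symmetric monoidal, and h-monoidal, and they satisfy the monoid axiom. The pushout product of a stable equivalence and a cofibration is a stable equivalence.
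\end{theorem}

\begin{proof}
We use Smith's recognition theorem \cite[Proposition~2.2]{Bar10}. Given a set of generating cofibrations in a locally presentable category, it requires three things:
\begin{itemize}
\item the weak equivalences are accessible and accessibly embedded, and satisfy two-out-of-three;
\item maps with the right lifting property against the generators are weak equivalences;
\item acyclic cofibrations are closed under pushouts and transfinite compositions.
\end{itemize}
For large $\kappa$, all $\kappa$-filtered colimits in $\M$ are homotopy colimits \cite[Proposition~2.3]{Dug01}. So $\gamma$ is accessible, and so is the class of maps it inverts \cite[Proposition~5.4.6.6]{HTT}. The second condition follows from Lemma~\ref{positive}. The third follows from Proposition~\ref{colimits}, since cofibrations are cellular.

For a cofibration $c$, the map $Y\ot c$ is cellular, hence an h-cofibration by Proposition~\ref{colimits}(1). This gives h-monoidality and left properness. If $c$ is stably acyclic, then $Y\ot c$ is a cellular stable equivalence by Proposition~\ref{flat}(1), which gives the monoid axiom. The last assertion follows from Propositions \ref{flat}(2) and~\ref{colimits}(1). It implies the acyclic part of the pushout product axiom, and also the unit axiom.
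\end{proof}

\subsection{Right properness}

Right properness is known for simplicial symmetric spectra \cite{HSS00} and for motivic symmetric spectra \cite[Theorem~4.15]{Jar00}. Barnes and Roitzheim \cite{BR14} prove it for stable localizations of a proper model category that is already stable. The level structure is usually not stable, so we argue directly. Note that a weak equivalence $S\ot L\to R_1$ exists automatically if $R_1$ is fibrant.

\begin{theorem}\label{rightproper}
Assume {\rm(a)}. Suppose that $\C$ is right proper, or that there is a weak equivalence $S\ot L\to R_1$ with $L$ cofibrant. Then $\M^{\rm s}$ and $\M^{\rm s,+}$ are right proper.
\end{theorem}

\begin{proof}
Fibrations of either structure are fibrations of~$\M^+$. Let $p\colon X\to Y$ be a fibration of $\M^+$, with strict fiber~$V$. It suffices to show that $\gamma V\to\fib(\gamma p)$ is always an equivalence. Indeed, a pullback of $p$ has the same strict fiber, so $\gamma$ then sends pullback squares along $p$ to pullback squares in the stable $\infty$-category~$\Sp$.

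Let $\mathcal X$ be the square with corners $V,X,0,Y$. Let $\mathcal X'\to\mathcal X$ be a projectively cofibrant replacement in~$\M^+$, and put $\mathcal K=F_1L\ot\mathcal X'$. We first construct an objectwise stable equivalence $S\ot\mathcal K\to\mathcal X$.

A weak equivalence $S\ot L\to R_1$ provides one directly, since its adjoint is a model for~$\xi_1$. If instead $\C$ is right proper, so is~$\M^+$. We may then replace $p$ by a fibration between fibrant objects without changing $\gamma\mathcal X$. Choose an acyclic cofibration $\mathrm QR_1\to A$ with $A$ fibrant, and a weak equivalence $S\ot L\to A$. Since $\mathcal X$ is now objectwise fibrant, the map $F_1\mathrm QR_1\ot\mathcal X'\to\mathcal X$ extends to $F_1A\ot\mathcal X'$. Restrict this extension to $S\ot\mathcal K$.

Write $K_V,K_X,K_0,K_Y$ for the corners of~$\mathcal K$, and let $s_V,s_X,s_0,s_Y$ be the components of $D\ot\mathcal K\to S\ot\mathcal K\to\mathcal X$. The square $\mathcal K$ is projectively cofibrant. As $D$ is cofibrant and weakly contractible, $D\ot-$ turns positive cofibrations into acyclic cofibrations of~$\M^+$. We may therefore extend $s_V$ to a map $\ell_0\colon D\ot K_0\to V$. We may then extend
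$$(s_X,\ell_0)\colon D\ot(K_X\sqcup_{K_V}K_0)\to X$$
to a map $\ell\colon D\ot K_Y\to X$ with $p\ell=s_Y$. Since $s_X$ vanishes on $u\ot K_X$ and $s_Y$ vanishes on $u\ot K_Y$, we obtain a commutative diagram
$$\begin{array}{ccccc}
u\ot(K_Y/K_X)&\longrightarrow&(D\ot K_Y)/(u\ot K_X)&\longrightarrow&S\ot K_Y\\[2pt]
\big\downarrow\rlap{$\scriptstyle\varphi$}&&\big\downarrow&&\big\downarrow\\[2pt]
V&\longrightarrow&X&\longrightarrow&Y.
\end{array}$$
The top row is a homotopy cofiber sequence. Its middle term receives an acyclic cofibration from $S\ot K_X$, so the middle and right vertical maps are stable equivalences. Hence the composite of $\gamma\varphi$ with $\gamma V\to\fib(\gamma p)$ is an equivalence.

The same argument applies to the fibration $V\to0$ and the lift~$\ell_0$. It shows that the induced map $u\ot(K_0/K_V)\to V$ is a stable equivalence. This map factors through~$\varphi$, because $\ell$ extends~$\ell_0$. So $\gamma\varphi$ has both a left and a right inverse, and $\gamma V\to\fib(\gamma p)$ is an equivalence.
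\end{proof}

\subsection{Symmetricity properties}

This is where positivity is used. Filtrations like the one in the next proof appear in \cite{GG16,PS18b}. We include the argument because we need to keep track of the group action in each level.

\begin{lemma}\label{free}
Let $c$ be a positive cofibration, $n\ge1$, and $Y$ a spectrum with a $\Sigma_n$-action. Then each level of $Y\ot c^{\pp n}$ lies in the weak saturation of the maps $\Sigma_n\cdot h$ with $h\in\HH$.
\end{lemma}

\begin{proof}
Passing to retracts, we may assume that $c\colon X_0\to X_\lambda$ is the composite of a continuous chain in which $X_\alpha\to X_{\alpha+1}$ is a pushout of a positive generator~$c_\alpha$. Consider the diagram $a\mapsto X_{a_1}\ot\cdots\ot X_{a_n}$ on the poset $[0,\lambda]^n$. Its colimit is the target of~$c^{\pp n}$. Its colimit over the tuples with some coordinate $0$ is the source of~$c^{\pp n}$.

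Adjoin the remaining tuples by transfinite induction. At each step, choose a minimal tuple $a$ not yet present and add its $\Sigma_n$-orbit. The latching map at $a$ is the pushout product of the maps $\colim_{\beta<a_k}X_\beta\to X_{a_k}$. It is invertible if some $a_k$ is a limit ordinal. Otherwise $a_k=\alpha_k+1$ for all~$k$, and the step is an equivariant pushout of
$$\Sigma_n\cdot_H(c_{\alpha_1}\pp\cdots\pp c_{\alpha_n}),$$
where $H$ is the stabilizer of~$a$.

Tensor this map with $Y$ and evaluate at a finite set~$T$. In \eqref{formula}, the group $H$ permutes the subsets $T_1,\dots,T_n$. These are disjoint and \emph{nonempty}, so $H$ acts freely on the indexing set of the coproduct. The resulting $\Sigma_n$-map is thus induced from the trivial group, namely from the coproduct over a set of orbit representatives. That coproduct lies in~$\HH$.
\end{proof}

\begin{proposition}\label{symmetric}
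Let $c$ be a positive cofibration and $n\ge1$.
\begin{enumerate}[\rm(1)]
\item For every $\Sigma_n$-spectrum $Y$, the map $Y\ot_{\Sigma_n}c^{\pp n}$ is cellular. It is a stable equivalence if $c$ is one.
\item If $y\colon Y\to Y'$ is a $\Sigma_n$-map and a stable equivalence, then $\gamma$ sends the square from $Y\ot_{\Sigma_n}c^{\pp n}$ to $Y'\ot_{\Sigma_n}c^{\pp n}$ to a pushout.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $d=c^{\pp n}$. By Lemma~\ref{free} and Proposition~\ref{colimits}(3), the map $Y\ot_{\Sigma_n}d$ is cellular, and $\gamma(Y\ot_{\Sigma_n}d)$ is a pushout of $\gamma(Y\ot d)_{h\Sigma_n}$, naturally in~$Y$.

If $c$ is stably acyclic, so is the cofibration~$d$, by Theorem~\ref{existence}. Then $\gamma(Y\ot d)$ is an equivalence by Proposition~\ref{flat}(1), which proves~(1).

The square $\gamma[y,d]$ is a pushout by Proposition~\ref{flat}(2), and it remains one after taking homotopy orbits. Now (2) follows from the pasting law.
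\end{proof}

\section{Operadic algebras in symmetric spectra}\label{sec-algebras}

Fix a set $W$ of colors. A $W$-colored symmetric operad $O$ in $\M$ has a spectrum of operations $O(s;w)$ for each finite family $s$ of input colors and each output color~$w$. A map of operads is a \emph{weak equivalence} if all its components are stable equivalences. The category $\Alg_O$ is locally presentable, and its filtered colimits are computed in~$\M^W$.

The \emph{enveloping operad} $O_A$ of an algebra $A$ is the operad whose algebras are the $O$-algebras under~$A$. We have $O_A(\emptyset;w)=A_w$, and $O_A=O$ if $A$ is initial. The components of $O_A$ preserve filtered colimits in~$A$.

We use the following filtration, which goes back to Elmendorf--Mandell \cite{EM06} and Harper \cite{Har09}. For the colored form, see White and Yau \cite[Propositions 4.3.17, 5.3.2]{WY18}. Let $c$ be a map of spectra placed in a single color~$r$, and let $A\to A'$ be a pushout of the free map $O\circ c$. Then $O_A(s;w)\to O_{A'}(s;w)$ is the composite of a sequence $Z_0\to Z_1\to\cdots$ in which $Z_{n-1}\to Z_n$ is a pushout of
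\begin{equation}\label{filtration}
O_A(s\sqcup r^n;w)\ot_{\Sigma_n}c^{\pp n}.
\end{equation}
The construction is natural in the pair $(O,A)$.

\begin{theorem}\label{admissibility}
For every colored symmetric operad $O$ in~$\M$, the category $\Alg_O$ has a combinatorial model structure whose weak equivalences and fibrations are created in $(\M^{\rm s,+})^W$.
\end{theorem}

\begin{proof}
By the transfer principle \cite[Lemma~2.3]{SS00}, it suffices to consider transfinite composites of pushouts of maps $O\circ c$, where $c$ is a generating acyclic cofibration of $\M^{\rm s,+}$ placed in one color. We must show that these are stable equivalences. By \eqref{filtration} with $s=\emptyset$ and Proposition~\ref{symmetric}(1), each color of such a composite is a transfinite composite of pushouts of cellular stable equivalences. Apply Proposition~\ref{colimits}.
\end{proof}

The induction over enveloping operads in the next proof follows the usual pattern; compare \cite{PS18a,Car24}.

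\begin{theorem}\label{rectification}
A weak equivalence $\psi\colon O\to P$ of $W$-colored operads in $\M$ induces a Quillen equivalence
$$\psi_!:\Alg_O\rightleftarrows\Alg_P:\psi^*.$$
\end{theorem}

\begin{proof}
The functor $\psi^*$ creates weak equivalences and fibrations. So it suffices to show that the unit $A\to\psi^*\psi_!A$ is a weak equivalence for cofibrant~$A$. We may assume that $A$ is the colimit of a continuous chain $A_\alpha$ that starts at the initial algebra and attaches one positive generating cofibration at each step. We prove by induction that $O_{A_\alpha}\to P_{\psi_!A_\alpha}$ is a weak equivalence of operads. The components with no inputs then give the result.

For $\alpha=0$ the map is~$\psi$. All transition maps in both chains of enveloping operads are cellular, by \eqref{filtration} and Proposition~\ref{symmetric}(1). Limit stages therefore follow from Proposition~\ref{colimits}(2).

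At a successor stage, compare the two filtrations $Z_n\to Z'_n$ of a given component. By the induction hypothesis, $Z_0\to Z'_0$ is a stable equivalence, and so is the map between the coefficient spectra in \eqref{filtration}. Propositions \ref{symmetric}(2) and \ref{colimits}(1), with the pasting law, show that $\gamma$ sends the square from $Z_{n-1}\to Z_n$ to $Z'_{n-1}\to Z'_n$ to a pushout. Thus every $Z_n\to Z'_n$ is a stable equivalence. So is their colimit, by Proposition~\ref{colimits}(2).
\end{proof}

This completes the proof of Theorem~\ref{intro-main}.

\begin{remark}
Nothing in \S\S\ref{sec-stable}--\ref{sec-algebras} changes if an arbitrary set of maps of spectra is added to the~$\xi_n$. The results therefore hold for all further monoidal Bousfield localizations as well.
\end{remark}

\section{Derived algebraic geometry over spectra}\label{sec-dag}

A homotopical algebraic context \cite{TV08} requires properness of the ambient category, and of the modules, commutative algebras, and nonunital commutative algebras over each commutative monoid.

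\begin{corollary}\label{hag}
Let $P$ be a commutative monoid in~$\M^{\rm s,+}$. The categories of $P$-modules, commutative $P$-algebras, and nonunital commutative $P$-algebras are left proper. Under the hypotheses of Theorem~\ref{rightproper} they are proper. If moreover $\C$ is nice, then $\M^{\rm s,+}$ is a homotopical algebraic context in the sense of \cite[Definition~5.1]{PS19}.
\end{corollary}

\begin{proof}
Each of the three categories is $\Alg_O$ for a one-colored operad~$O$. In every case, each component of $O_A$ is one of $A$, $P$, $P\sqcup A$, and~$\emptyset$. Since $\gamma$ preserves coproducts, a weak equivalence $A\to B$ induces a weak equivalence $O_A\to O_B$.

A cofibration $A\to A'$ is a cofibrant $O_A$-algebra. By Theorem~\ref{rectification}, the unit $A'\to A'\sqcup_AB$ is a weak equivalence. This is left properness. Right properness is inherited from $\M^{\rm s,+}$, which creates pullbacks, fibrations, and weak equivalences. For nice~$\C$, all the other axioms are verified in \cite[Theorem~5.3]{PS19}.
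\end{proof}

\section{Necessity of the hypotheses}\label{sec-necessity}

\subsection{The converse}

Let $\I$ be the category of finite sets and injections. Then $E$-spectra are functors $\I\to\C$, and $F_nK=\I(n,-)\cdot K$. As in \cite{SS12}, an \emph{$\I$-equivalence} is a map that induces a weak equivalence on homotopy colimits.

If $\C$ is a Schwede--Shipley category, the local $E$-spectra are the diagrams that send all maps to weak equivalences. Since $\I$ has an initial object, these are the essentially constant diagrams. So stable equivalences and $\I$-equivalences coincide. For general~$\C$, we take the $\I$-equivalences as the definition of the stable equivalences of $E$-spectra. We write $\underline Y$ for the constant diagram with value~$Y$.

\begin{theorem}\label{converse}
Let $\C$ be any combinatorial symmetric monoidal model category. Suppose that the stable positive model structure on $E$-spectra exists, that all two-colored operads in it are admissible, and that their weak equivalences induce Quillen equivalences. Then the cofibrant objects of $\C$ are flat, and every pushout of $Y\ot k$, with $k$ an acyclic cofibration, is a weak equivalence.

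Suppose in addition that $E$-spectra satisfy the monoid axiom, or that the weak equivalences of $\C$ are closed under transfinite composition. Then $\C$ is a Schwede--Shipley category.
\end{theorem}

\begin{proof}
Call a diagram $X$ \emph{split} if $X(1)\to\colim X$ is an isomorphism. Constant diagrams and the diagrams $F_1K$ are split, and split diagrams are closed under colimits. In the homotopy category, this isomorphism factors naturally through $\hocolim X$. For a map $f$ of split diagrams, $f(1)$ is therefore a retract of $\hocolim f$. So if $f$ is an $\I$-equivalence, then $f(1)$ is a weak equivalence.

For $Y\in\C$, let $O_Y$ be the operad with colors $a,b$ whose only operations, besides identities, are $O_Y(a;b)=\underline Y$. An algebra is a pair of diagrams $(V,X)$ with a map $Y\ot V\to X$. The free algebra on $V$ in color $a$ is $(V,Y\ot V)$.

Let $y\colon Y\to Y'$ be a weak equivalence and $K$ a cofibrant object. Apply rectification for $O_Y\to O_{Y'}$ to the free algebra on $F_1K$ in color~$a$. It shows that $F_1(y\ot K)$ is an $\I$-equivalence. So $y\ot K$ is a weak equivalence.

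Next let $k\colon A\to B$ be an acyclic cofibration, and let $Y\ot A\to X$ be a map. It defines an $O_Y$-algebra $(F_1A,\underline X)$. Attaching the free map on $F_1k$ is an acyclic cofibration of algebras. Its $b$-component is
$$\underline X\to\underline X\sqcup_{F_1(Y\ot A)}F_1(Y\ot B).$$
This is an $\I$-equivalence of split diagrams, and its value at $1$ is the given pushout of~$Y\ot k$.

If weak equivalences are closed under transfinite composition, the monoid axiom follows. Finally, let $X_0\to X_\lambda$ be a transfinite composite of pushouts of maps $Y_\alpha\ot k_\alpha$. Starting from $\underline{X_0}$, attach the maps $\underline{Y_\alpha}\ot F_1k_\alpha$ along the adjoint attaching maps. This gives a map of split diagrams whose value at $1$ is $X_0\to X_\lambda$. If $E$-spectra satisfy the monoid axiom, this map is an $\I$-equivalence.
\end{proof}

\begin{corollary}\label{iff}
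A stable combinatorial symmetric monoidal model category is a Schwede--Shipley category if and only if the conclusion of Theorem~\ref{intro-main} holds for $R=E$. In that case the conclusion holds for every~$R$, and the category is itself h-monoidal and left proper.
\end{corollary}

\begin{proof}
Every object of a stable model category is weakly equivalent to a suspension, so (a) holds for every~$R$. Combine Theorems \ref{intro-main} and~\ref{converse}. For the last claim, note that $Y\mapsto\underline Y$ preserves pushouts, preserves and reflects weak equivalences, and sends $\HH$ to cellular maps. Apply Proposition~\ref{colimits}(1).
\end{proof}

\subsection{Counterexamples}

The first example shows that the two axioms do not suffice for unstable~$R$.

\begin{proposition}\label{graphs}
There is a Schwede--Shipley category over which the stable positive model structure on $E$-spectra does not exist.
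\end{proposition}

\begin{proof}
Let $\C$ be the cartesian closed category of directed multigraphs. Let $v$ be a single vertex, and $l$ a vertex with one loop. Let $QX\subset X$ consist of all vertices and all loops of~$X$. Declare $f$ a weak equivalence if $Qf$ is invertible, and declare all maps to be fibrations. The weak equivalences are exactly the maps with the right lifting property against
$$\emptyset\to v,\qquad v\sqcup v\to v,\qquad\emptyset\to l,\qquad l\sqcup l\to l.$$
We thus obtain a combinatorial model structure whose acyclic cofibrations are the isomorphisms.

Every map between graphs whose edges are all loops is a cofibration. This gives the pushout product axiom. The monoid axiom is trivial, and every object is flat because $Q$ preserves products. The functor $Q$ identifies $\C_\infty$ with the ordinary category of graphs whose edges are all loops. Hence $\hocolim_\I X=\colim_\I QX$.

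The map $j\colon F_2v\to F_1v$, $(a,b)\mapsto a$, is an $\I$-equivalence. It is also a positive cofibration, since maps from $F_2v$ and $F_1v$ lift uniquely along maps that are weak equivalences in positive levels.

Let $X(T)$ have as vertices the pairs $(a,b)$ of distinct elements of~$T$, with an edge from $(a,b)$ to $(a,c)$ for each triple $(a,b,c)$ of distinct elements. Then $QX=F_2v$, so $\hocolim X=v$. In $X'=X\sqcup_{F_2v}F_1v$ every edge has become a loop, so $\hocolim X'=l$. Thus a pushout of $j$ fails to be an $\I$-equivalence.
\end{proof}

The second example shows that flatness is needed for admissibility alone, and not only for rectification. Its unit is cofibrant and it satisfies the monoid axiom, so the definitions of the level structures and of stable equivalences apply to it. We use projective cofibrations.

\begin{proposition}\label{hovey}
There is a stable, tractable, pretty small, h-monoidal symmetric monoidal model category $\C$ satisfying the monoid axiom, and a cofibrant $K\in\C$, with the following property. For $R_n=K^{\ot n}$, there are an object $N\in\C$ and a stably acyclic positive cofibration $j$ such that $N\ot j$ is not a stable equivalence. Consequently, the monoid axiom fails in $\M^{\rm s}$ and $\M^{\rm s,+}$, and some two-colored operad is not admissible.
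\end{proposition}

\begin{proof}
For a symmetric sequence $X$ of abelian groups, put $(\partial X)(T)=X(T\sqcup\{*\})$. Then $\partial(X\ot X')=(\partial X\ot X')\oplus(X\ot\partial X')$. Let $\mathcal A$ be the abelian category of triples $(X,V,\theta)$, where $X$ is as above, $V$ is a symmetric sequence of $\FF$-vector spaces, and $\theta\colon\partial X/2\to V$ is a map. It is closed symmetric monoidal under
$$(X,V,\theta)\ot(X',V',\theta')=\bigl(X\ot X',\ (V\ot X')\oplus(X\ot V'),\ (\theta\ot1)\oplus(1\ot\theta')\bigr).$$

Let $\kappa=G_1\Z$ and $K=(\kappa,\partial\kappa/2,\mathrm{id})$. The objects $K^{\ot n}$ and $(0,\kappa^{\ot n}/2,0)$, for $n\ge0$, corepresent $X(n)$ and $V(n)$. They are therefore compact projective generators. Together with $0$ they are closed under tensor products, and they include the unit.

Let $\C=\Ch(\mathcal A)$, with the projective model structure. It is stable and symmetric monoidal, and its generating (acyclic) cofibrations have compact cofibrant sources and targets. Cofibrations are degreewise split monomorphisms, and the acyclic ones have contractible cokernel. This gives h-monoidality and the monoid axiom.

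Let $X$ be the acyclic complex $\Z\xrightarrow2\Z\to\Z/2$, in homological degrees $2,1,0$ and arity~$0$. Put $N=(X,0,0)$ and $Q=(0,\FF[2],0)$, also in arity~$0$. The object $Q$ is cofibrant. The inclusion of the top degree, $\FF[2]\to X/2$, is a quasi-isomorphism. It defines a map $q\colon Q\to N\ot K$.

The first component of $N\ot K^{\ot m}$ is acyclic. The second is $X/2\ot\partial(\kappa^{\ot m})$, a sum of $m$ copies of $X/2\ot\kappa^{\ot(m-1)}$. Applying $q$ to each of the $m$ factors therefore gives a quasi-isomorphism
$$\bigoplus_{i=1}^mQ\ot K^{\ot(m-1)}\longrightarrow N\ot K^{\ot m}.$$
Level $m$ of $N\ot F_n(K^{\ot n})$ is a sum of copies of $N\ot K^{\ot m}$, indexed by the injections $n\to m$. Sort the summands above according to whether $i$ lies in the image of the injection. For $n\ge1$ we obtain a level equivalence
\begin{equation}\label{count}
F_n(Q\ot K^{\ot(n-1)})^{\oplus n}\oplus F_{n+1}(Q\ot K^{\ot n})\longrightarrow N\ot F_n(K^{\ot n}).
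\end{equation}
On the first $n$ summands it is given by $q$ in the respective factor. On the last it is the adjoint $F_1Q\to F_0N$ of $q$, tensored with $F_n(K^{\ot n})$. The source is cofibrant.

We now construct a stable invariant. Consider the functor
$$\pi(X,V,\theta)=\bigl(\colim_\Sigma X,\ \colim_\Sigma\coker\theta\bigr)$$
to pairs consisting of an abelian group and an $\FF$-vector space, with the analogous tensor product. It preserves colimits, is strong symmetric monoidal, and sends $K$ to the unit. So it takes $R$-spectra to $\I$-diagrams. Taking the second component of the colimit over $\I$ defines a functor $H\colon\M\to\Ch(\FF)$ with
$$H(F_nA)=\colim_\Sigma\coker\theta_A.$$
This functor is left Quillen for the level structure, and it inverts the maps $\xi_n\ot F_mA$. Its derived functor therefore inverts stable equivalences.

Each summand in \eqref{count} is sent to $\FF[2]$. So the derived value of $H$ on $N\ot F_n(K^{\ot n})$ has homology of dimension~$n+1$. In particular, $N\ot F_2(K^{\ot2})$ and $N\ot F_1K$ are not stably equivalent. But $\xi_1\ot F_1K\colon F_2(K^{\ot2})\to F_1K$ is a stable equivalence between positively cofibrant spectra. Ken Brown's lemma now provides~$j$.

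Finally, consider the operad with colors $a,b$ whose only nonidentity operations are $O(a;b)=F_0N$. Its free algebra functor sends~$j$, placed in color~$a$, to $(j,N\ot j)$. So this operad is not admissible.
\end{proof}

\end{document}
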